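\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tp}{tp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Monochromatic connected partitions of graphs\\ with given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Gir\~ao, Letzter and Sahasrabudhe says that, for large $n$, two
disjoint monochromatic connected subgraphs suffice to cover any $2$-coloured
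graph with $n$ vertices and minimum degree at least $(2n-5)/3$. We show that
every $2$-coloured graph with $n$ vertices and minimum degree $\delta$ has a
partition into at most $\lfloor 2n/(\delta+2)\rfloor$ monochromatic connected
subgraphs. This is best possible for all $n$ and $\delta$. It proves the
conjecture of the same authors on partitions into $t$ parts, with no assumption
that $n$ is large. For every even number $r$ of colours, we also show that the
optimal bound is $(1+o(1))r^2n/(2\delta)$ when $\delta$ and $n/\delta$ tend to
infinity.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Every red--blue colouring of the edges of a complete graph has a monochromatic
spanning tree, as Erd\H{o}s and Rado noticed. With more colours, or with fewer
edges, one tree is no longer enough, and one asks how many monochromatic
connected subgraphs are needed to cover the vertices, or to partition them.
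Partitions tend to be much harder to find than covers, since a vertex may be
needed to hold together subgraphs of two different colours.

The partition problem for complete graphs was raised by Erd\H{o}s, Gy\'arf\'as
and Pyber \cite{EGP}, and Haxell and Kohayakawa \cite{HK} proved that $r$ parts
suffice for every sufficiently large $r$-coloured complete graph. For general
graphs and two colours, Fujita, Furuya, Gy\'arf\'as and T\'oth \cite{FFGT}
showed that the number of parts needed is at most the independence number.

Bal and DeBiasio \cite{BD} began the study of these questions under minimum
degree conditions. Confirming one of their conjectures, Gir\~ao, Letzter and
Sahasrabudhe \cite{GLS} proved that if $n$ is sufficiently large, then every
$2$-coloured graph $G$ on $n$ vertices with $\delta(G)\ge(2n-5)/3$ has a
partition into at most two monochromatic connected subgraphs. They proposed the
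following extension to any number of parts.

\begin{conjecture}[Gir\~ao, Letzter and Sahasrabudhe \cite{GLS}]\label{conj:GLS}
Let $t\ge1$ and let $n$ be sufficiently large in terms of $t$. If $G$ is a
$2$-coloured graph with $n$ vertices and $\delta(G)\ge\frac{2n-2t-1}{t+1}$, then
$G$ has a partition into at most $t$ monochromatic connected subgraphs.
\end{conjecture}

They deduced the corresponding statement for covers from K\H{o}nig's theorem,
and showed that the degree condition cannot be weakened. Later work has dealt
with covers of $r$-coloured graphs of large minimum degree \cite{BKS,DP}, and
with covers and partitions of dense $2$-coloured bipartite graphs
\cite{BKLMS,FPS}. To the best of our knowledge, Conjecture~\ref{conj:GLS} has
remained open for every $t\ge3$. Our main result settles it, for all $t$ and all
$n$.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Every $2$-coloured graph $G$ on $n$ vertices has a partition into at most
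$\frac{2n}{\delta(G)+2}$ monochromatic connected subgraphs.
\end{restatable}

Indeed, the hypothesis of Conjecture~\ref{conj:GLS} can be rewritten as
$(t+1)(\delta(G)+2)\ge 2n+1$, so Theorem~\ref{thm:main} gives fewer than $t+1$
parts. The case $t=2$ removes the restriction on $n$ from the theorem of
\cite{GLS}. Moreover, $t$ may now grow with $n$, so the result applies even to
graphs of bounded degree. The construction from \cite{GLS} shows that
$\lfloor 2n/(\delta+2)\rfloor$ parts may be needed, for every $0\le\delta<n$.

The proof shows more: the minimum degree may be replaced by the average of the
$t+1$ smallest degrees.

\begin{restatable}{theorem}{thmSequence}\label{thm:sequence}
Let $1\le t<n$, and let $G$ be a $2$-coloured graph with degree sequence
$d_1\le\dots\le d_n$. If $d_1+\dots+d_{t+1}\ge 2n-2t-1$, then $G$ has a
partition into at most $t$ monochromatic connected subgraphs.
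\end{restatable}

We also consider more colours. A result of Di Braccio and Patel \cite{DP} shows
that if $\delta/n\le1/2$ is fixed and $n$ is large, then the largest number of
monochromatic components needed to \emph{cover} an $r$-coloured graph with $n$
vertices and minimum degree at least $\delta$ is $r^2n/\delta$, up to absolute
constant factors. For even $r$ and $1\ll\delta\ll n$ we find the leading
constant, and show that it is the same for covers and for partitions.

\begin{restatable}{theorem}{thmEven}\label{thm:even}
For every even $r\ge2$ and every $\eps>0$ there is a constant $C$ such that the
following hold for all integers $\delta\ge C$.
\begin{enumerate}[(a)]
\item Every $r$-coloured graph with $n$ vertices and minimum degree at least
$\delta$ has a partition into at most $(1+\eps)\frac{r^2n}{2\delta}$
monochromatic connected subgraphs.
\item For every $n\ge C\delta$ there is an $r$-coloured graph with $n$ vertices
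and minimum degree at least $\delta$ which cannot be covered by fewer than
$(1-\eps)\frac{r^2n}{2\delta}$ monochromatic components.
\end{enumerate}
\end{restatable}

\subsection{Structure of the paper}

Section~\ref{sec:two} contains the proof of Theorems~\ref{thm:main}
and~\ref{thm:sequence}, and Section~\ref{sec:even} that of
Theorem~\ref{thm:even}. In Section~\ref{sec:conclusion} we pose two questions
and check that Theorem~\ref{thm:main} is sharp. The only outside result used in
the proofs is Chernoff's bound, in Section~\ref{sec:even}.

\subsection{Notation}

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. In an
\emph{$r$-coloured} graph each edge has a colour from $[r]$; when $r=2$ we also
speak of red and blue. Covers and partitions always refer to the vertex set
$V=V(G)$, and a single vertex counts as a connected subgraph of every colour. We
write $\tp(G)$ for the least number of monochromatic connected subgraphs that
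partition the coloured graph $G$.

Let $i$ be a colour. An \emph{$i$-neighbour} of $v$ is a vertex joined to $v$ by
an edge of colour $i$. The set of these is $N_i(v)$, and we put
$d_i(v)=|N_i(v)|$ and $N_i[v]=N_i(v)\cup\{v\}$. The degree of $v$ in $G$ is
$d(v)$. For $X\subseteq V$, let $G_i[X]$ be the graph on $X$ formed by the edges
of colour $i$ inside $X$, and let $c_i(X)$ be its number of components, with
$c_i(\emptyset)=0$. A \emph{monochromatic component} is a component of some
$G_i[V]$. Note that
\begin{equation}\label{eq:basic}
\tp(G)\le c_1(X_1)+\dots+c_r(X_r)
\end{equation}
whenever $V$ is the disjoint union of $X_1,\dots,X_r$.

\section{Partitioning with two colours}\label{sec:two}

We prove the following two theorems together.
\thmMain*
\thmSequence*

The plan is to build one random partition for each threshold $k$, in which the
red parts grow from vertices with $|N_\red[v]|\ge k$ and the blue parts grow
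from the other vertices, and then to bound the total number of parts over all
$k$. Three of the ingredients are familiar. Averaging over thresholds is the
idea behind Lov\'asz's rounding of fractional covers in partite hypergraphs (see
\cite{AHK}). Claim~\ref{claim:seeds} uses the standard fixed point construction
of a kernel in a bipartite digraph (compare \cite{Richardson}). Vertices that
could join either colour are shared out at random, as in \cite{GLS}. The main
point is that the kernels can be chosen to be nested, which allows the parts to
be counted with no error term.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sequence}]
Let $G$ be any $2$-coloured graph on $n$ vertices, let $D$ be a positive
integer, and put $e(v)=\max\{0,D-2-d(v)\}$ for $v\in V$. We shall show that
\begin{equation}\label{eq:main}
D\cdot\tp(G)\le 2n+\sum_{v\in V}e(v).
\end{equation}

For $k\in[D]$, let $A_k=\{v\in V:|N_\red[v]|\ge k\}$, so that
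$A_1\supseteq\dots\supseteq A_D$. A vertex $v$ lies outside $A_k$ for exactly
$\max\{0,D-|N_\red[v]|\}$ values of $k$. Since
$|N_\red[v]|+|N_\blue[v]|=d(v)+2$, we have
\begin{equation}\label{eq:times}
|\{k:v\in A_k\}|\le|N_\red[v]|
\qquad\text{and}\qquad
|\{k:v\notin A_k\}|\le|N_\blue[v]|+e(v).
\end{equation}
We first choose the sets from which the parts will grow.

\begin{claim}\label{claim:seeds}
There are sets $R_1\supseteq\dots\supseteq R_D$ and
$B_1\subseteq\dots\subseteq B_D$ such that, for every $k\in[D]$,
\begin{enumerate}[(i)]
\item $R_k\subseteq A_k$ and $B_k\subseteq V\setminus A_k$;
\item there is no edge between $R_k$ and $B_k$;
\item every vertex outside $R_k\cup B_k$ has a red neighbour in $R_k$ or a blue
neighbour in $B_k$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:seeds}]
For $S\subseteq V$, define
\begin{align*}
f_k(S)&=\{v\in A_k: v\text{ has no blue neighbour in }S\},\\
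g_k(S)&=\{v\in V\setminus A_k: v\text{ has no red neighbour in }S\}.
\end{align*}
Both maps reverse inclusions, so $h_k=f_k\circ g_k$ preserves them. Hence the
sequence $\emptyset,h_k(\emptyset),h_k^2(\emptyset),\dots$ is increasing, and so
is eventually constant. Let $R_k$ be its final value, and set $B_k=g_k(R_k)$.
Then $R_k=f_k(B_k)$.

Property (i) is immediate. There is no red edge between $R_k$ and $B_k$ because
$B_k=g_k(R_k)$, and no blue edge because $R_k=f_k(B_k)$; this gives (ii). The
same two identities show that each vertex of $A_k\setminus R_k$ has a blue
neighbour in $B_k$, and each vertex of $(V\setminus A_k)\setminus B_k$ has a red
neighbour in $R_k$; this gives (iii).

It remains to check that the sets are nested. Let $k<D$ and $S\supseteq S'$. As
$A_k\supseteq A_{k+1}$, we have $g_k(S)\subseteq g_{k+1}(S')$, and therefore
$h_k(S)\supseteq h_{k+1}(S')$. By induction,
$h_k^j(\emptyset)\supseteq h_{k+1}^j(\emptyset)$ for every $j$. Thus
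$R_k\supseteq R_{k+1}$, and then
$B_k=g_k(R_k)\subseteq g_{k+1}(R_{k+1})=B_{k+1}$.
\end{proof}

Fix such sets. For each $k\in[D]$ we split $V$ at random into two sets
$X_k\supseteq R_k$ and $Y_k\supseteq B_k$, as follows. Let
$w\notin R_k\cup B_k$. If $w$ has both a red neighbour in $R_k$ and a blue
neighbour in $B_k$, put it in $X_k$ or $Y_k$ with probability $1/2$ each,
independently of all other choices. Otherwise, by (iii), it has exactly one of
these two kinds of neighbour. Put it in $X_k$ if it has a red neighbour in
$R_k$, and in $Y_k$ if it has a blue neighbour in $B_k$.

\begin{claim}\label{claim:count}
We have
\[
\sum_{k=1}^D\E\,c_\red(X_k)\le n
\qquad\text{and}\qquad
\sum_{k=1}^D\E\,c_\blue(Y_k)\le n+\sum_{v\in V}e(v).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:count}]
We start with the second inequality. As the sets $B_k$ form a chain, we may fix
a linear order of $V$ in which each of them is an initial segment. For $w\in V$,
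let $\varphi(w)$ be the first vertex of $N_\blue[w]$. For $u\in V$ we have
$\varphi^{-1}(u)\subseteq N_\blue[u]$; write
\[
S(u)=N_\blue[u]\setminus\varphi^{-1}(u),\qquad
s(u)=|S(u)|,\qquad p(u)=|\varphi^{-1}(u)|.
\]
These depend neither on $k$ nor on the random choices, and they satisfy
\begin{equation}\label{eq:ps}
p(u)+s(u)=|N_\blue[u]|\qquad\text{and}\qquad\sum_{u\in V}p(u)=n.
\end{equation}

Call $u$ a \emph{$k$-root} if it is the first vertex of a component of
$G_\blue[Y_k]$, so that $c_\blue(Y_k)$ is the number of $k$-roots. By
construction, every such component meets $B_k$. Since $B_k$ is an initial
segment, every $k$-root lies in $B_k$.

Next, observe that
\begin{equation}\label{eq:root}
\text{if $u$ is a $k$-root, then }S(u)\cap Y_k=\emptyset.
\end{equation}
Indeed, let $w\in S(u)$. Then $u\in N_\blue[w]$ and $\varphi(w)\ne u$, so
$\varphi(w)$ precedes $u$, whence $\varphi(w)\in B_k\subseteq Y_k$. If $w$ were
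in $Y_k$, then $u$, $w$ and $\varphi(w)$ would lie in one component of
$G_\blue[Y_k]$, and $u$ would not be its first vertex. This proves
\eqref{eq:root}. In particular, a $k$-root $u$ does not belong to $S(u)$, and so
has $p(u)\ge1$.

Now fix $u\in B_k$ and $w\in N_\blue[u]$. By (i) and (ii), $w\notin R_k$.
Moreover, $w$ either lies in $B_k$ or has a blue neighbour there, namely $u$.
Hence $w\in Y_k$ with probability at least $1/2$. These events are independent
for different $w$, so by \eqref{eq:root} the probability that $u$ is a $k$-root
is at most $2^{-s(u)}$.

By (i), \eqref{eq:times} and \eqref{eq:ps}, a vertex $u$ belongs to $B_k$ for at
most $p(u)+s(u)+e(u)$ values of $k$. For integers $p\ge1$ and $s\ge0$ we have
$p+s\le p(1+s)\le p2^s$. Therefore
\[
\sum_{k=1}^D\E\,c_\blue(Y_k)
\le\sum_{u:\,p(u)\ge1}\frac{p(u)+s(u)+e(u)}{2^{s(u)}}
\le\sum_{u\in V}\big(p(u)+e(u)\big)
=n+\sum_{u\in V}e(u).
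\]

For the first inequality, exchange the colours and use an order in which the
sets $R_k$ are initial segments. By (i) and \eqref{eq:times}, a vertex $u$
belongs to $R_k$ for at most $|N_\red[u]|$ values of $k$, so the same argument
applies with $0$ in place of $e(u)$.
\end{proof}

By \eqref{eq:basic}, we have $\tp(G)\le c_\red(X_k)+c_\blue(Y_k)$ for every $k$
and every outcome. Taking expectations and summing over $k$, we obtain
\eqref{eq:main} from Claim~\ref{claim:count}.

To deduce Theorem~\ref{thm:main}, take $D=\delta(G)+2$, so that $e(v)=0$ for all
$v$. To deduce Theorem~\ref{thm:sequence}, take $D=d_{t+1}+2$. Then
\[
\sum_{v\in V}e(v)=(t+1)(D-2)-(d_1+\dots+d_{t+1})\le(t+1)D-2n-1,
\]
and \eqref{eq:main} gives $\tp(G)<t+1$.
\end{proof}

\section{Partitioning with an even number of colours}\label{sec:even}

This section is devoted to Theorem~\ref{thm:even}. We begin with the
construction for the lower bound. It is modelled on the $r$-partite hypergraphs
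whose cover number is close to $r/2$ times their fractional cover number, due to
Aharoni, Holzman and Krivelevich \cite{AHK} (see also \cite{GSS}). The
additional task here is to realise the fractional weights as sizes of
neighbourhoods, while keeping every degree large.

\begin{example}\label{ex:even}
Let $r\ge2$ be even, let $M\ge2$ and $s\ge1$ be integers, and put
$L=\binom{M+1}{2}$. Let $f\colon[L]\to[M]$ be the non-decreasing function that
takes each value $j$ exactly $j$ times. If $f(x)=j$ and $f(L+1-x)=j'$, then
$L+1\le\binom{j+1}{2}+\binom{j'+1}{2}\le\binom{j+j'+1}{2}$. Thus
\begin{equation}\label{eq:pair}
f(x)+f(L+1-x)>M\qquad\text{for all }x\in[L].
\end{equation}

A \emph{type} is a pair $(a,z)$ with $a\in\{0,\dots,M\}^r$, $z\in[M]^r$ and
$a_1+\dots+a_r\ge rM/2$. We define an $r$-coloured graph $H$ in which every
vertex has a type.
\begin{itemize}
\item For each $x\in[L]$ and $z\in[M]^r$, take $s$ \emph{ordinary} vertices of
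type $(a,z)$, where $a_i=f(x)$ for odd $i$ and $a_i=f(L+1-x)$ for even $i$. This
is a type by \eqref{eq:pair}.
\item Take also $rM^2$ \emph{special} vertices of each type.
\item Join two distinct vertices, of types $(a,z)$ and $(a',z')$, if there is an
$i$ with $a_i=a'_i\ge1$ and $z_i=z'_i$. Colour the edge with the least such $i$.
\end{itemize}

Consider a vertex $v$ of type $(a,z)$. For each $i$, exactly $sa_i(M-1)^{r-1}$
ordinary vertices have a type $(a',z')$ such that $a'_i=a_i$ and $z'$ agrees
with $z$ in coordinate $i$ and in no other. They are all neighbours of $v$, and
different values of $i$ give disjoint sets. Hence
\begin{equation}\label{eq:H}
\delta(H)\ge\tfrac12\,srM(M-1)^{r-1}
\qquad\text{and}\qquad
|V(H)|=sLM^r+O_{r,M}(1).
\end{equation}

We claim that every cover of $H$ uses at least $rM^2/2$ monochromatic
components. For $j,y\in[M]$, call the set of vertices whose type has $a_i=j$ and
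$z_i=y$ the \emph{$i$-cell} $(j,y)$. A component of colour $i$ either lies
inside one $i$-cell, or is a single vertex belonging to no $i$-cell. Suppose
that a cover has $k_i$ components of colour $i$, where
$\sum_ik_i<rM^2/2$. For each $i$, choose an $i$-cell $(a_i,z_i)$ which meets
none of these $k_i$ components, with $a_i$ as large as possible; if there is no
such cell, put $(a_i,z_i)=(0,1)$. Every $i$-cell $(j,y)$ with $j>a_i$ contains
one of the $k_i$ components, so $k_i\ge M(M-a_i)$. Summing over $i$ gives
$\sum_ia_i>rM/2$, so $(a,z)$ is a type. By its choice, any component in the
cover which contains a vertex of this type is a single vertex. But there are at
least $rM^2$ vertices of this type, a contradiction.

The bounds on the minimum degree and on the size of a cover both remain valid if
further special vertices are added.
\end{example}

For the upper bound we pair up the colours and use a threshold within each pair.
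Since a small loss is now affordable, Claim~\ref{claim:seeds} can be replaced by
setting aside a few random vertices for each colour.

\thmEven*

\begin{proof}
Let $\eta\in(0,1/4)$ be sufficiently small in terms of $\eps$, and let $C$ be
sufficiently large in terms of $r$ and $\eta$.

For (b), fix $M\ge2$ such that
$\gamma=\frac{M+1}{M}\big(\frac{M}{M-1}\big)^{r-1}$ is at most $1+\eta$. Let $H$
be as in Example~\ref{ex:even}, with $s=\lceil2\delta/(rM(M-1)^{r-1})\rceil$. By
\eqref{eq:H}, we have $\delta(H)\ge\delta$ and
\[
|V(H)|\le\frac{\gamma M^2\delta}{r}+O_{r,M}(1)\le(1+2\eta)\frac{M^2\delta}{r}.
\]
Take $\lfloor n/|V(H)|\rfloor$ disjoint copies of $H$, and add special vertices
to one of them until there are $n$ vertices in total. As $n\ge C\delta$, the
number of monochromatic components in any cover of this graph is at least
\[
\left(\frac{rn}{(1+2\eta)M^2\delta}-1\right)\frac{rM^2}{2}
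\ge(1-\eps)\frac{r^2n}{2\delta}.
\]

For (a), let $G$ be an $r$-coloured graph on $n$ vertices with
$\delta(G)\ge\delta$. Put $\lambda=2\delta/r$, and let $K$ be the set of
integers in $[\eta\lambda,(1-\eta)\lambda]$, so that
$(1-3\eta)\lambda\le|K|\le\lambda$. For each vertex $v$, fix $j=j(v)\in[r/2]$
with $d_{2j-1}(v)+d_{2j}(v)\ge\lambda$. For $k\in K$, split $V$ into sets
$A_{1,k},\dots,A_{r,k}$ by putting $v$ in $A_{2j-1,k}$ if $d_{2j-1}(v)\ge k$,
and in $A_{2j,k}$ otherwise.

\begin{claim}\label{claim:chains}
For each $i\in[r]$, the sets $A_{i,k}$ with $k\in K$ form a chain. A vertex $v$
lies in $A_{i,k}$ for at most $d_i(v)$ values of $k$, and for none if
$d_i(v)<\eta\lambda$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:chains}]
If $i$ is odd, then the sets decrease with $k$, and $v\in A_{i,k}$ implies
$0<\eta\lambda\le k\le d_i(v)$. If $i$ is even, then the sets increase with $k$,
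and $v\in A_{i,k}$ implies
\[
d_{i-1}(v)<k\le(1-\eta)\lambda\le d_{i-1}(v)+d_i(v)-\eta\lambda.
\]
In both cases the assertions follow.
\end{proof}

Let $q=\eta/r$. Split $V$ into sets $Z_0,Z_1,\dots,Z_r$ by placing each vertex,
independently, in $Z_0$ with probability $1-\eta$ and in each other set with
probability $q$. For $k\in K$, split $V$ into sets $X_{1,k},\dots,X_{r,k}$ as
follows. If $w\in Z_i$ for some $i\in[r]$, and $w$ has an $i$-neighbour in
$Z_0\cap A_{i,k}$, then put $w$ in $X_{i,k}$. Put every other vertex $w$ in the
set $X_{\ell,k}$ for which $w\in A_{\ell,k}$. Note that
$Z_0\cap A_{i,k}\subseteq X_{i,k}$, and hence that every component of
$G_i[X_{i,k}]$ meets $A_{i,k}$.

\begin{claim}\label{claim:count-even}
For each $i\in[r]$ we have
$\sum_{k\in K}\E\,c_i(X_{i,k})\le\big((1-\eta)^{-2}+\eta\big)n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:count-even}]
Fix a linear order of $V$ in which every set $A_{i,k}$ is an initial segment.
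Call $u$ a \emph{$k$-root} if it is the first vertex of a component of
$G_i[X_{i,k}]$. Every $k$-root lies in $A_{i,k}$.

Say that an ordered pair $(u,w)$ is \emph{exposed} if $w\in N_i(u)\cap Z_i$ and
no $i$-neighbour of $w$ that precedes $u$ lies in $Z_0$. If $u$ is the $m$th
$i$-neighbour of $w$ in the order, this has probability $q\eta^{m-1}$. So the
number $P$ of exposed pairs satisfies $\E P\le qn/(1-\eta)$.

If $u$ is a $k$-root, then $(u,w)$ is exposed for every $w\in N_i(u)\cap Z_i$.
Otherwise, some $u'\in N_i(w)\cap Z_0$ precedes $u$. Then
$u'\in Z_0\cap A_{i,k}$, so both $u'$ and $w$ lie in $X_{i,k}$, and $u'$ is an
earlier vertex of the component of $u$, which is impossible.

Say that $u$ is \emph{bad} if $d_i(u)\ge\eta\lambda$ and
$|N_i(u)\cap Z_i|<(1-\eta)qd_i(u)$. Chernoff's bound states that a binomial
random variable of mean $\mu$ is less than $(1-\eta)\mu$ with probability at
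most $\exp(-\eta^2\mu/2)$. So the number $Q$ of bad vertices satisfies
$\E Q\le n\exp(-\eta^3q\lambda/2)\le\eta n/\lambda$, as $\lambda$ is large.

Suppose that $u$ is not bad and is a $k$-root for some $k$. By
Claim~\ref{claim:chains}, it is a $k$-root for at most $d_i(u)$ values of $k$,
and $d_i(u)\ge\eta\lambda$. It is therefore the first entry of at least
$(1-\eta)qd_i(u)$ exposed pairs. A bad vertex is a $k$-root for at most
$|K|\le\lambda$ values of $k$. Consequently,
\[
\sum_{k\in K}c_i(X_{i,k})\le\frac{P}{(1-\eta)q}+\lambda Q,
\]
and the claim follows on taking expectations.
\end{proof}

Apply \eqref{eq:basic} to $X_{1,k},\dots,X_{r,k}$, take expectations and average
over $k\in K$. By Claim~\ref{claim:count-even},
\[
\tp(G)\le\frac{(1-\eta)^{-2}+\eta}{1-3\eta}\cdot\frac{rn}{\lambda}
\le(1+\eps)\frac{r^2n}{2\delta}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

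Our argument does not determine the leading constant for an odd number $r\ge3$
of colours. Applying Theorem~\ref{thm:even} with $r-1$ and $r+1$ colours places
it between $(r-1)^2/2$ and $(r+1)^2/2$. The difficulty is that we rely on a
pairing of the colours to obtain the chains in Claim~\ref{claim:chains}.

\begin{question}
Does Theorem~\ref{thm:even} hold for odd $r\ge3$?
\end{question}

For two colours, one may ask whether the degree sum in
Theorem~\ref{thm:sequence} needs to be large only on independent sets.

\begin{question}
Let $G$ be a $2$-coloured graph on $n$ vertices in which every independent set
of $t+1$ vertices has degree sum at least $2n-2t-1$. Is $\tp(G)\le t$?
\end{question}

A positive answer would contain both Theorem~\ref{thm:sequence} and the bound by
the independence number from \cite{FFGT}. For covers the answer is yes, by the
argument with K\H{o}nig's theorem in \cite{GLS}.

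We finish by checking that Theorem~\ref{thm:main} is sharp for all values of the
parameters. The construction is that of Gir\~ao, Letzter and Sahasrabudhe
\cite{GLS}, which extends one of Bal and DeBiasio \cite{BD}; we only restate it
in terms of $n$ and $\delta$.

\begin{example}\label{ex:sharp}
Let $0\le\delta<n$ and $m=\lfloor2n/(\delta+2)\rfloor$. We describe a
$2$-coloured graph with $n$ vertices and minimum degree at least $\delta$ which
cannot be covered by fewer than $m$ monochromatic components. If $m=1$, any
colouring of $K_n$ will do, so let $m\ge2$.

Since $n-m\ge\lceil m\delta/2\rceil$, we can split $n$ vertices into single
vertices $x_1,\dots,x_m$ and sets $W_1,\dots,W_m$, where
$|W_i|\ge\lceil\delta/2\rceil$ for odd $i$ and $|W_i|\ge\lfloor\delta/2\rfloor$
for even $i$. For $i\in[m-1]$, make $Q_i=W_i\cup W_{i+1}\cup\{x_i\}$ a clique.
Edges inside a set $W_j$ may have either colour, and the other edges of $Q_i$
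are red for odd $i$ and blue for even $i$. Join $x_m$ to all of $W_1$ in blue,
and to all of $W_m$ in red if $m$ is odd and in blue if $m$ is even. Every
vertex then has degree at least $\delta$.

Each red edge lies within a set $Q_i$ with $i$ odd or, if $m$ is odd, within
$W_m\cup\{x_m\}$. Each blue edge lies within a set $Q_i$ with $i$ even, or
within one further set, which is $W_1\cup\{x_m\}$ if $m$ is odd and
$W_1\cup W_m\cup\{x_m\}$ if $m$ is even. For each colour, the listed sets are
pairwise disjoint, and each contains just one of $x_1,\dots,x_m$. So no
monochromatic component contains two of these $m$ vertices.
\end{example}

\end{document}
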